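\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dz}{\partial_z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Defect resonances of truncated crystals]{A short proof that defect states of truncated crystals become resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A defect in an infinite one-dimensional crystal can trap a state of positive energy $E$. Lu, Marzuola, and Watson proved that cutting the crystal off at a large distance $M$ from the defect turns this state into a resonance, which one step of Newton's method locates up to an exponentially small error. We give a short proof of their theorem, with and without parity symmetry. After division by the growing Floquet factor at the complex energy $z$, the function whose roots are the resonances is bounded on a fixed disc, uniformly in $M$. A Wronskian identity bounds its derivative at $E$ from below, and Rouch\'e's theorem then gives the root. The argument also shows that the resonance is unique in a disc independent of $M$, and it identifies the leading error in the Newton step.
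\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note concerns the Schr\"odinger equation
\begin{equation}
    i \partial_t \psi = H \psi, \qquad H := -\partial_x^2 + V(x), \qquad x \in \R,
\end{equation}
with a real potential $V$. It describes an electron in a one-dimensional solid, and also the envelope of a light beam in a layered medium. If $V$ is periodic outside a bounded region, $H$ may have an eigenfunction $\Phi$ concentrated near that region, called a \emph{defect state}. A wave prepared in this state never leaves.

An actual sample is finite, which one models by replacing $V$ with $0$ for $|x| > M$. A wave of energy $E > 0$ can then tunnel through the crystal and escape. The eigenvalue $E$ should therefore give way to a \emph{resonance}: a complex energy $z^*$ at which the truncated equation has a purely outgoing solution. The number $|\Im z^*|$ measures the rate of escape (see \cite{DZ}).

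Lu, Marzuola, and Watson \cite{LMW} proved that this happens. For even $V$ they look for $z^*$ as a root of a holomorphic function $\Theta$, and show that there is exactly one root in an exponentially small disc about $E$, very close to $E - \Theta(E)/\dz\Theta(E)$. For general $V$ they prove the analogous statement for a system of two equations. We reprove both theorems here.

Most of the work in \cite{LMW} goes into controlling $z$-derivatives of $\Theta$, which grow with $M$. We remove the growth before differentiating. If $\gamma(z)$ is the Floquet exponent at the \emph{complex} energy $z$, then
\[
    F(z) := e^{-M\gamma(z)}\,\Theta(z)
\]
has the same roots as $\Theta$ and is bounded on a fixed disc, uniformly in $M$. Cauchy's inequalities now give every upper bound we need. The only lower bound comes from an exact formula for $\Im\big(\Theta(E)\overline{\dz\Theta(E)}\big)$, which shows that $\dz\Theta(E)$ is large because $\Theta(E)$ is small. There is no fixed-point map and no perturbation series, and for even $V$ no second solution of the ODE is introduced. For general $V$ one of the two unknowns can be eliminated, so Rouch\'e's theorem in one variable still suffices.

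\subsection{Outline of paper}

Section \ref{sec:statement} states the result for even potentials. Sections \ref{sec:rouche} and \ref{sec:asymp} deduce it from two lemmas, which are proved in Sections \ref{sec:floquet} and \ref{sec:wronskian}. The result for general potentials is stated in Section \ref{sec:general} and proved in Section \ref{sec:general_proof}. Section \ref{sec:conclusions} comments on the scope of the method.

\subsection{Related work}

The problem, the functions $\Theta$ and $\Theta^\pm$, and the Newton formula are taken from \cite{LMW}. The proof there adapts a contraction argument of Dyatlov and Zworski \cite[Section 2.8]{DZ}, and estimates solutions and their first two $z$-derivatives by Picard iteration. Stellman and Marzuola \cite{SM} recently used the same scheme for zeros of the reflection coefficient. Resonances exponentially close to a bound state were obtained earlier by Dobson, Santosa, Shipman, and Weinstein \cite{DSSW} for a well with a thick barrier, and by Lin and Santosa \cite{LS} and Lin \cite{Lin} for finite photonic crystals. Lin and Zhang \cite[Section 5]{LZ} treat photonic interface modes, using transfer matrices and a contraction map.

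Each of our tools is classical. Isolating the dominant Floquet multiplier is standard \cite{Eastham}. It underlies the transfer matrix argument of \cite{LZ}, and Floquet theory plays a similar part in the analysis of dissipative barriers \cite{MS,Stepanenko}. Lemma \ref{lem:wronskian} is a form of the relation between the energy derivative of a scattering phase and the mass of the wave in the interaction region, which goes back to Wigner \cite{Wigner}. The quotients $m_\pm$ of Section \ref{sec:general_proof} are, up to normalization, continuations of the Weyl--Titchmarsh functions \cite{Teschl} of the truncated operator. Our contribution is to combine these tools so that the estimates of \cite{LMW} become unnecessary. No result of \cite{LMW} is used below.

\section{Statement of the result for even potentials} \label{sec:statement}

We work under the hypotheses of \cite{LMW}, with smoothness relaxed to continuity.

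\begin{assumption}[Periodicity away from the defect] \label{as:V}
$V = V_{\rm per} + V_{\rm def}$, where both terms are real and continuous, $V_{\rm per}$ has period $1$, and $V_{\rm def}(x) = 0$ for $|x| > \rho$.
\end{assumption}

\begin{assumption}[Parity] \label{as:even}
$V(-x) = V(x)$ for all $x$.
\end{assumption}

Suppose throughout that $H\Phi = E\Phi$ with $E > 0$ and $0 \neq \Phi \in L^2(\R)$. Let $H_{\rm trunc}$ be the operator obtained by replacing $V$ with $0$ for $|x| > M$, where $M > \rho$ is real. A point $z$ with $\Re z > 0$ and $\Im z < 0$ is a resonance of $H_{\rm trunc}$ when $(H - z)f = 0$ has a nonzero solution with
\begin{equation} \label{eq:outgoing}
    f'(\pm M) \mp i\sqrt{z}\, f(\pm M) = 0,
\end{equation}
where $\sqrt{z}$ is the principal branch. Primes denote $x$-derivatives. The positive constants $c$ and $C$, and those implicit in $O(\cdot)$, depend only on $V$ and $E$.

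Let $T(z)$ be the matrix which carries $(f,f')(\rho)$ to $(f,f')(\rho+1)$ for solutions of $(H - z)f = 0$. We check in Section \ref{sec:floquet} that, for $z$ near $E$, its eigenvalues are $\sigma e^{\pm\gamma(z)}$, where $\sigma \in \{1,-1\}$, $\gamma$ is holomorphic, and $\gamma(E) > 0$. Put
\begin{equation}
    \kappa := \gamma(E), \qquad \mu := \dz\gamma(E).
\end{equation}
We also check there that $\Phi$ is unique up to a constant factor. Thus $\Phi$ may be taken real, and under Assumption \ref{as:even} it is even or odd. Let $u_z$ solve
\begin{equation}
    (H - z)u_z = 0, \qquad (u_z(0), u_z'(0)) =
    \begin{cases} (1,0) & \text{if $\Phi$ is even,} \\ (0,1) & \text{if $\Phi$ is odd,} \end{cases}
\end{equation}
and normalize $\Phi$ so that $\Phi = u_E$. Define
\begin{equation}
    \Theta(z) := u_z'(M) - i\sqrt{z}\, u_z(M).
\end{equation}
By parity, $u_z$ satisfies both conditions \eqref{eq:outgoing} exactly when $\Theta(z) = 0$.

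\begin{theorem} \label{th:even}
Let Assumptions \ref{as:V} and \ref{as:even} hold. There exist $r > 0$ and $M_0 > \rho$ such that for all $M \geq M_0$:
\begin{enumerate}
\item $\Theta$ has exactly one root $z^*$ in the disc $D := \{|z - E| \leq r\}$. It is simple, and $z^* = E + O(e^{-2\kappa M})$.
\item The number $\delta := \Theta(E)/\dz\Theta(E)$ satisfies $c e^{-2\kappa M} \leq \Im\delta \leq |\delta| \leq C e^{-2\kappa M}$, and
\begin{equation} \label{eq:asymp}
    z^* = E - \delta - \mu M \delta^2 + O(e^{-4\kappa M}).
\end{equation}
In particular $\Im z^* < 0$, so $z^*$ is a resonance of $H_{\rm trunc}$.
\end{enumerate}
\end{theorem}

Theorem 2.1 of \cite{LMW} asserts that the following holds for some $k > 0$.

\begin{corollary} \label{cor:LMW}
Fix any $k \in (0,\kappa)$, or $k = \kappa$ if $\mu = 0$. For all large $M$, $\Theta$ has a unique root $z^*$ in $\Omega_M := \{|z - E| \leq M^{-2}e^{-kM}\}$, and
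\begin{equation} \label{eq:LMW}
    z^* = E - \frac{\Theta(E)}{\dz\Theta(E)} + O(e^{-4kM}).
\end{equation}
\end{corollary}

\begin{proof}
For large $M$ we have $z^* \in \Omega_M \subset D$ and $|\mu| M e^{-4\kappa M} \leq e^{-4kM}$.
\end{proof}

\begin{remark} \label{rem:sharp}
In \cite[Remark 2.3]{LMW} the constant $k$ is identified with $\kappa$. With that choice the statement about $\Omega_M$ remains true. But if $\mu \neq 0$, Theorem \ref{th:even} shows that the remainder in \eqref{eq:LMW} has exact order $M e^{-4\kappa M}$, so the restriction on $k$ in Corollary \ref{cor:LMW} is necessary. (A factor $x$, present at the end of \cite[Section 6.2]{LMW}, is missing from the statement of Lemma 6.1 there.)

The case $\mu \neq 0$ does occur. Take $V_{\rm per} \equiv 1$ and a smooth even $V_{\rm def} \not\equiv 0$ with $-1 < V_{\rm def} \leq 0$. A one-dimensional well always binds, so there is an eigenvalue $E \in (0,1)$, and $\gamma(z) = \sqrt{1 - z}$.
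\end{remark}

\section{Rouch\'e argument} \label{sec:rouche}

We need two facts about the ODE. The first does not use parity.

\begin{lemma} \label{lem:floquet}
For all $x \in \R$,
\begin{equation} \label{eq:decay}
    |\Phi(x)| + |\Phi'(x)| \leq C e^{-\kappa|x|}.
\end{equation}
Moreover, there is a closed disc $D_0 \subset \{\Re z > 0\}$ centered at $E$, on which $\gamma$ is holomorphic, such that every solution of $(H - z)f = 0$ with $z \in D_0$ satisfies
\begin{equation} \label{eq:growth}
    |f(x)| + |f'(x)| \leq C e^{|x| \Re\gamma(z)} \big( |f(0)| + |f'(0)| \big).
\end{equation}
\end{lemma}

\begin{proof}
See Section \ref{sec:floquet}.
\end{proof}

\begin{lemma} \label{lem:wronskian}
For every $M$,
\begin{equation} \label{eq:wigner}
    \Im\Big( \Theta(E)\, \overline{\dz\Theta(E)} \Big) = \sqrt{E} \int_0^M \Phi^2\, dx + \frac{\Phi(M)\Phi'(M)}{2\sqrt{E}}.
\end{equation}
\end{lemma}

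\begin{proof}
See Section \ref{sec:wronskian}.
\end{proof}

We use Rouch\'e's theorem in the following form.

\begin{lemma} \label{lem:rouche}
Let $G = G_M$ be holomorphic on a fixed closed disc centered at $E$. Suppose that $|G| \leq C$ on this disc, $|\dz G(E)| \geq c$, and $G(E) \to 0$ as $M \to \infty$. Then there is an $r > 0$ such that, for all large $M$, $G$ has exactly one zero $z^*$ with $|z^* - E| \leq r$. It is simple, and
\begin{equation} \label{eq:newton}
    z^* = E - \frac{G(E)}{\dz G(E)} + O\big(|G(E)|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $G(z) = G(E) + \dz G(E)(z - E) + R(z)$. By Cauchy's inequalities, $|R(z)| \leq K|z - E|^2$ on the disc of half the radius, with $K$ independent of $M$. Choose $r$ below that radius with $Kr \leq c/2$. Once $|G(E)| < cr/2$, we have on the circle $|z - E| = r$
\[
    |G(E) + R(z)| < cr \leq |\dz G(E)(z - E)|.
\]
So $G$ has no zero on the circle and, counting multiplicity, exactly one zero $z^*$ inside. The equation $G(z^*) = 0$ gives $c|z^* - E| \leq |G(E)| + \frac{c}{2}|z^* - E|$. Hence $|z^* - E| \leq 2|G(E)|/c$ and $R(z^*) = O(|G(E)|^2)$, which is \eqref{eq:newton}.
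\end{proof}

\begin{proof}[Proof of part (1) of Theorem \ref{th:even}]
By \eqref{eq:decay}, $|\Theta(E)| \leq Ce^{-\kappa M}$, and the right side of \eqref{eq:wigner} tends to $\sqrt{E}\int_0^\infty \Phi^2\,dx > 0$. For large $M$ it follows that
\begin{equation} \label{eq:lower}
    |\dz\Theta(E)| \geq \frac{c}{|\Theta(E)|} \geq c e^{\kappa M}.
\end{equation}
Let $F(z) := e^{-M\gamma(z)}\Theta(z)$. By \eqref{eq:growth}, $|F| \leq C$ on $D_0$. Also
\begin{equation} \label{eq:F}
    F(E) = e^{-\kappa M}\Theta(E), \qquad
    \dz F(E) = e^{-\kappa M}\big( \dz\Theta(E) - \mu M \Theta(E) \big).
\end{equation}
Thus $F(E) = O(e^{-2\kappa M})$, and $|\dz F(E)| \geq c$ for large $M$. Apply Lemma \ref{lem:rouche} to $F$, which has the same roots as $\Theta$.
\end{proof}

\section{Asymptotics of the root} \label{sec:asymp}

It remains to express the Newton step for $F$ in terms of $\Theta$.

\begin{proof}[Proof of part (2) of Theorem \ref{th:even}]
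By \eqref{eq:lower}, $|\delta| \leq Ce^{-2\kappa M}$. Cauchy's inequality gives $|\dz F(E)| \leq C$, so $|\dz\Theta(E)| \leq Ce^{\kappa M}$ by \eqref{eq:F}. Dividing \eqref{eq:wigner} by $|\dz\Theta(E)|^2$ now gives $\Im\delta \geq ce^{-2\kappa M}$. Finally, by \eqref{eq:F},
\[
    \frac{F(E)}{\dz F(E)} = \frac{\delta}{1 - \mu M\delta} = \delta + \mu M\delta^2 + O(M^2 e^{-6\kappa M}).
\]
Inserting this in \eqref{eq:newton} proves \eqref{eq:asymp}.
\end{proof}

\section{Proof of Lemma \ref{lem:floquet}: Bounding solutions for $z$ near $E$} \label{sec:floquet}

Let $T_z(x,y)$ carry $(f,f')(y)$ to $(f,f')(x)$ for solutions of $(H - z)f = 0$, so that $T(z) = T_z(\rho+1,\rho)$. This matrix is continuous in all variables, entire in $z$, real for real $z$, and has determinant $1$. On bounded sets of $x$ both estimates of the lemma follow from continuity. For $x \geq \rho$ write $x = t + n$ with $t \in [\rho,\rho+1)$ and $n$ an integer. By periodicity,
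\begin{equation} \label{eq:factor}
    T_z(x,0) = T_z(t,\rho)\, T(z)^n\, T_z(\rho,0),
\end{equation}
and the two outer factors are bounded for bounded $z$.

Let $\xi := (\Phi,\Phi')(\rho) \neq 0$. The $L^2(\rho,\rho+1)$ norm of a solution at energy $E$ defines a norm on its data at $\rho$. In this norm $T(E)^n\xi$ has length $\|\Phi\|_{L^2(\rho+n,\rho+n+1)}$, so $T(E)^n\xi \to 0$. Hence $T(E)$ has an eigenvalue of modulus less than $1$. Since $T(E)$ is real with determinant $1$, its eigenvalues are $\sigma e^{\pm\kappa}$ with $\sigma = \pm 1$ and $\kappa > 0$, and $T(E)\xi = \sigma e^{-\kappa}\xi$. This determines $\Phi$ up to a factor, and with \eqref{eq:factor} it gives \eqref{eq:decay} for $x \geq \rho$.

These eigenvalues are simple. On a small closed disc $D_0$ about $E$ they therefore continue as $\sigma e^{\pm\gamma(z)}$, with $\gamma$ holomorphic, $\Re\gamma > 0$, and bounded spectral projections $P_\pm(z)$. Then
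\[
    T(z)^n = \sigma^n \big( e^{n\gamma(z)} P_+(z) + e^{-n\gamma(z)} P_-(z) \big) = O\big(e^{n\Re\gamma(z)}\big),
\]
and \eqref{eq:factor} gives \eqref{eq:growth} for $x \geq \rho$.

For $x \leq -\rho$ repeat the argument with $T_z(-\rho-1,-\rho)$. The transfer matrices of $V_{\rm per}$ over all intervals of length $1$ are conjugate, so this matrix is conjugate to $T(z)^{-1}$ and has the same eigenvalues $\sigma e^{\pm\gamma(z)}$. \qed

\section{Proof of Lemma \ref{lem:wronskian}: A Wronskian identity} \label{sec:wronskian}

Write $W(f,g) := fg' - f'g$. For real functions $f, g$ and a real number $s$,
\begin{equation} \label{eq:im}
    \Im\Big( (f' - isf)\, \overline{(g' - isg)} \Big) = -s\, W(f,g).
\end{equation}
The function $\dot u := \dz u_z|_{z=E}$ is real, has zero data at $x = 0$, and solves $(H - E)\dot u = \Phi$. Hence $W(\Phi,\dot u)' = -\Phi^2$, and $W(\Phi,\dot u)(M) = -\int_0^M \Phi^2\,dx$. With $s = \sqrt{E}$,
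\[
    \Theta(E) = (\Phi' - is\Phi)(M), \qquad
    \dz\Theta(E) = (\dot u' - is\dot u)(M) - \frac{i\,\Phi(M)}{2s}.
\]
By \eqref{eq:im}, the first term of $\dz\Theta(E)$ contributes $s\int_0^M \Phi^2\,dx$ to the left side of \eqref{eq:wigner}. The second contributes $\Phi(M)\Phi'(M)/(2s)$. \qed

\medskip

The proof of Theorem \ref{th:even} is now complete.

\section{Generalization to potentials without parity symmetry} \label{sec:general}

We now drop Assumption \ref{as:even}. The initial data of the resonant state are then unknown as well. Following \cite{LMW}, for $\zeta = (w,z) \in \C^2$ let $u_\zeta$ solve
\begin{equation}
    (H - z)u_\zeta = 0, \qquad (u_\zeta(0), u_\zeta'(0)) =
    \begin{cases} (1,w) & \text{if } \Phi(0) \neq 0, \\ (-w,1) & \text{if } \Phi(0) = 0. \end{cases}
\end{equation}
Normalize $\Phi$ so that $\Phi = u_\eta$ with $\eta = (w_0,E)$. Thus $w_0 = \Phi'(0)$ in the first case and $w_0 = 0$ in the second. Put
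\begin{equation}
    \Theta^\pm(\zeta) := u_\zeta'(\pm M) \mp i\sqrt{z}\, u_\zeta(\pm M), \qquad
    \boldsymbol{\Theta} := (\Theta^+,\Theta^-)^\top.
\end{equation}

\begin{theorem} \label{th:general}
Let Assumption \ref{as:V} hold. There exist a closed disc $D$ centered at $E$ and $M_0 > \rho$ such that for all $M \geq M_0$:
\begin{enumerate}
\item $\boldsymbol{\Theta}$ has exactly one root $\zeta^* = (w^*,z^*)$ in $\C \times D$. It satisfies $\zeta^* = \eta + O(e^{-2\kappa M})$ and $\Im z^* \leq -ce^{-2\kappa M}$, and $z^*$ is the only resonance of $H_{\rm trunc}$ in $D$.
\item The Jacobian matrix of $\boldsymbol{\Theta}$ at $\eta$ has an inverse $\Xi$. The vector $d = (d_1,d_2)^\top := \Xi\,\boldsymbol{\Theta}(\eta)$ is $O(e^{-2\kappa M})$, and
\begin{equation} \label{eq:asymp_general}
    \zeta^* = \eta - d - \mu M d_2\, d + O(e^{-4\kappa M}).
\end{equation}
\end{enumerate}
\end{theorem}

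Theorem 8.1 of \cite{LMW} follows exactly as in Corollary \ref{cor:LMW}.

\begin{corollary}
Let $k$ be as in Corollary \ref{cor:LMW}. For all large $M$, $\boldsymbol{\Theta}$ has a unique root $\zeta^*$ in the ball $\{|\zeta - \eta| \leq M^{-2}e^{-kM}\}$, and $\zeta^* = \eta - \Xi\,\boldsymbol{\Theta}(\eta) + O(e^{-4kM})$.
\end{corollary}

\section{Proof of Theorem \ref{th:general}: Eliminating $w$} \label{sec:general_proof}

The solution $u_\zeta$ is affine in $w$. Write $u_\zeta = u_z + (w - w_0)v_z$, where $u_z := u_{(w_0,z)}$ and $v_z$ is the solution with data $(0,1)$ in the first case and $(-1,0)$ in the second. In both cases $W(u_z,v_z) = 1$. Then
\begin{equation} \label{eq:affine}
    \Theta^\pm(w,z) = a_\pm(z) + (w - w_0)\, b_\pm(z),
\end{equation}
where
\[
    a_\pm(z) := (u_z' \mp i\sqrt{z}\,u_z)(\pm M), \qquad
    b_\pm(z) := (v_z' \mp i\sqrt{z}\,v_z)(\pm M).
\]
The growing Floquet factor cancels in the quotients $m_\pm := a_\pm/b_\pm$, as the next lemma shows.

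\begin{lemma} \label{lem:m}
There is a fixed closed disc $D_1$ centered at $E$ on which, for all large $M$, $b_\pm \neq 0$ and $|m_\pm| \leq C$. With $p_\pm := \dz a_\pm(E)/b_\pm(E)$,
\begin{gather}
    m_\pm(E) = O(e^{-2\kappa M}), \qquad \mp\Im m_\pm(E) = \frac{\sqrt{E}}{|b_\pm(E)|^2} \geq ce^{-2\kappa M}, \label{eq:m0} \\
    \dz m_\pm(E) = p_\pm - \mu M\, m_\pm(E) + O(e^{-2\kappa M}), \label{eq:m1} \\
    p_\pm = -\int_0^{\pm M} \Phi^2\,dx + O(Me^{-2\kappa M}). \label{eq:p}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:im} with $s = \pm\sqrt{E}$, we have $\Im\big(a_\pm(E)\overline{b_\pm(E)}\big) = \mp\sqrt{E}$. Lemma \ref{lem:floquet} gives $|a_\pm(E)| \leq Ce^{-\kappa M}$ and $|b_\pm(E)| \leq Ce^{\kappa M}$. Hence $|b_\pm(E)| \geq ce^{\kappa M}$, and \eqref{eq:m0} follows.

By \eqref{eq:growth}, $e^{-M\gamma}a_\pm$ and $\beta_\pm := e^{-M\gamma}b_\pm$ are bounded on $D_0$, uniformly in $M$. Since $|\beta_\pm(E)| \geq c$, Cauchy's inequality for $\dz\beta_\pm$ gives $|\beta_\pm| \geq c/2$ on a fixed smaller disc $D_1$. So $m_\pm$ is bounded there. Moreover $\dz b_\pm/b_\pm = M\dz\gamma + \dz\beta_\pm/\beta_\pm$ equals $\mu M + O(1)$ at $E$, and the quotient rule gives \eqref{eq:m1}.

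Finally, $\dot u := \dz u_z|_{z=E}$ solves $(H - E)\dot u = \Phi$ with zero data, so variation of parameters gives
\[
    \begin{pmatrix} \dot u \\ \dot u' \end{pmatrix}(x)
    = \begin{pmatrix} \Phi \\ \Phi' \end{pmatrix}(x) \int_0^x v_E\Phi\,dy
    - \begin{pmatrix} v_E \\ v_E' \end{pmatrix}(x) \int_0^x \Phi^2\,dy.
\]
The product $v_E\Phi$ is bounded by Lemma \ref{lem:floquet}. Therefore
\[
    \dz a_\pm(E) = (\dot u' \mp i\sqrt{E}\,\dot u)(\pm M) \mp \frac{i\,\Phi(\pm M)}{2\sqrt{E}}
    = -b_\pm(E)\int_0^{\pm M}\Phi^2\,dx + O(Me^{-\kappa M}),
\]
which gives \eqref{eq:p}.
\end{proof}

\begin{proof}[Proof of part (1) of Theorem \ref{th:general}]
For $z \in D_1$, \eqref{eq:affine} shows that $\boldsymbol{\Theta}(w,z) = 0$ if and only if
\begin{equation} \label{eq:match}
    m_+(z) = m_-(z) = w_0 - w.
\end{equation}
Let $G := m_+ - m_-$ and $N := \int_{-M}^M \Phi^2\,dx$, so that $c \leq N \leq C$. By Lemma \ref{lem:m}, $G$ is bounded on $D_1$, $G(E) = O(e^{-2\kappa M})$, and $\dz G(E) = -N + O(Me^{-2\kappa M})$. By Lemma \ref{lem:rouche}, $G$ has exactly one zero $z^*$ in a fixed disc $D \subset D_1$, and
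\begin{equation} \label{eq:explicit}
    z^* = E + \frac{m_+(E) - m_-(E)}{N} + O(Me^{-4\kappa M}).
\end{equation}
Now \eqref{eq:m0} gives $z^* - E = O(e^{-2\kappa M})$ and $\Im z^* \leq -ce^{-2\kappa M}$. Equation \eqref{eq:match} determines $w^* = w_0 - m_+(z^*)$, which is $w_0 + O(e^{-2\kappa M})$ because $\dz m_+$ is uniformly bounded near $E$.

For $z \in D$, a nonzero solution satisfying \eqref{eq:outgoing} cannot be a multiple of $v_z$, because $b_+(z) \neq 0$. It is thus a multiple of some $u_{(w,z)}$, which forces $z = z^*$.
\end{proof}

\begin{proof}[Proof of part (2) of Theorem \ref{th:general}]
By \eqref{eq:affine}, the Jacobian at $\eta$ is
\[
    \begin{pmatrix} b_+(E) & 0 \\ 0 & b_-(E) \end{pmatrix} A, \qquad
    A := \begin{pmatrix} 1 & p_+ \\ 1 & p_- \end{pmatrix}.
\]
By \eqref{eq:p}, $A$ is bounded and $\det A = N + o(1)$, so $A^{-1}$ is bounded. Hence $\Xi$ exists and $d = A^{-1}\big(m_+(E),m_-(E)\big)^\top = O(e^{-2\kappa M})$.

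Put $\tau := z^* - E$. Since $m_\pm$ is uniformly bounded on $D_1$, we have $m_\pm(z^*) = m_\pm(E) + \tau\,\dz m_\pm(E) + O(|\tau|^2)$. With \eqref{eq:m1}, this turns \eqref{eq:match} into
\[
    (w^* - w_0) + p_\pm\tau = -(1 - \mu M\tau)\, m_\pm(E) + O(e^{-4\kappa M}).
\]
The two left sides are the components of $A(\zeta^* - \eta)$. Therefore
\[
    \zeta^* - \eta = -(1 - \mu M\tau)\, d + O(e^{-4\kappa M}).
\]
The second component gives $\tau = -d_2 + O(Me^{-4\kappa M})$. Substituting this on the right proves \eqref{eq:asymp_general}.
\end{proof}

\begin{remark}
Equations \eqref{eq:explicit} and \eqref{eq:m0} give the width of the resonance explicitly:
\[
    \Im z^* = -\frac{\sqrt{E}}{\int_{-M}^M \Phi^2\,dx} \sum_\pm \frac{1}{v_E'(\pm M)^2 + E\,v_E(\pm M)^2} + O(Me^{-4\kappa M}).
\]
For even $V$ we have $m_- = -m_+$, and the real and imaginary parts of \eqref{eq:explicit} are the formulas of \cite[Corollary 2.2]{LMW}.
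\end{remark}

\section{Conclusions and perspectives} \label{sec:conclusions}

The proof uses its two hypotheses in separate places. Periodicity enters only through Lemma \ref{lem:floquet}, which supplies a holomorphic growth rate $\gamma(z)$ equal at $E$ to the decay rate of $\Phi$. Positivity of $E$ gives the lower bounds, through \eqref{eq:im}: the outgoing condition is not real, so no nonzero real solution can come close to satisfying it, relative to the size of its data at $\pm M$. For $E < 0$ this mechanism is lost, which explains the extra hypothesis in the separate result on negative energies in \cite[Section 11]{LMW}. We have not treated that case, nor the conjecture made in \cite{LMW} for higher dimensions.

\end{document}
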